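\documentclass[11pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, url, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\flats}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }

\begin{document}

\title{An Elementary Reduction for the Distinct Distances Problem in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardwell-Evans and Sheffer reduced the distinct distances problem in $\RR^d$ to a question about the rich points of $(d-1)$-flats in $\RR^{2d-1}$.
We give a short proof of their theorem that uses only linear algebra and the Cauchy--Schwarz inequality.
The flats are defined directly in $\RR^{2d-1}$, by one formula.
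For $d\ge 3$, flats that pass through a common point always come from collinear points.
This removes the need for an incidence theorem, and also removes an $\eps$ from the original statement.
\end{abstract}

\section{Introduction}

How few distinct distances can $n$ points in $\RR^d$ determine?
Erd\H os \cite{Erdos46} asked this in 1946.
A cube of lattice points determines $\Theta(n/\sqrt{\log n})$ distances when $d=2$ and $\Theta(n^{2/d})$ distances when $d\ge 3$, and he conjectured that these orders of magnitude are the smallest possible.

In the plane, Guth and Katz \cite{GK15} obtained the lower bound $\Omega(n/\log n)$.
Following Elekes and Sharir \cite{ES11}, they represented the rigid motions that take one given point to another as a line in $\RR^3$, and counted intersections between such lines.
In higher dimensions, the best bounds came for many years from a recursion of Solymosi and Vu \cite{SV08}.
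Recently, Tidor, Yu, and Zakharov \cite{TYZ26} proved the bound $n^{2/3-o(1)}$ in $\RR^3$, and a preprint of OpenAI \cite{OpenAI26} presents a proof of the bound $\Omega(n^{2/d})$ for every $d\ge 3$.

Both recent works use the higher-dimensional form of the Elekes--Sharir framework that was found by Bardwell-Evans and Sheffer \cite{BES19}.
The purpose of this note is to give a simple proof of the main theorem of \cite{BES19}, in the slightly stronger form below.
A $j$-\emph{flat} is an affine subspace of dimension $j$.
Given a set of flats, a point is $k$-\emph{rich} if it lies on at least $k$ of them.
We write $|ab|$ for the distance between $a$ and $b$.

\begin{theorem} \label{th:main}
For every $d\ge 2$, bounding from below the number of distinct distances among $n$ points in $\RR^d$ reduces to the following problem:

\begin{quotation}
\noindent We are given a set $\flats$ of $N$ distinct $(d-1)$-flats in $\RR^{2d-1}$.
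No two of the flats share more than one point, no point lies on more than $\sqrt N$ of them, and no hyperplane contains more than $\sqrt N$ of them.
Bound the number $m_k$ of $k$-rich points, for $2\le k\le N^{1/d}$.
\end{quotation}

\noindent More precisely, for every set of $n\ge 2$ points in $\RR^d$ with $D$ distinct distances there is such a set $\flats$, with $N=n^2$, for which
\begin{equation} \label{eq:main}
D>\frac{n^{2/d}}{2} \qquad \text{ or } \qquad \frac{n^2(n-1)^2}{D}\le \sum_{2\le k\le N^{1/d}} 2(k-1)\,m_k .
\end{equation}
In particular, if $m_k=O\left(N^{(2d-1)/d}/k^{2+\eps}\right)$ in this range for some fixed $\eps>0$, then $D=\Omega(n^{2/d})$.
\end{theorem}

{\bf Remarks.}
(i) Theorem 1.2 of \cite{BES19} has $O(\sqrt N)$ in place of $\sqrt N$, and asks for a bound in the longer range $k=O(N^{1/d+\eps})$. It therefore follows from Theorem \ref{th:main}.
As observed in \cite{BES19}, the $\eps$ in that range would disappear under a conjectured sharpening of an incidence bound of Solymosi and Tao \cite{ST12}. Here it is removed unconditionally. \\
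(ii) As in \cite{BES19}, losing a factor of $N^\alpha$ in the bound for $m_k$, where $\alpha\ge0$, leads to $D=\Omega(n^{2/d-2\alpha})$. \\
(iii) It is pointed out in \cite{BES19} that the three restrictions on $\flats$ do not by themselves force the desired bound on $m_k$.
It thus matters that the bound is needed only for the flats that we construct.
These have explicit equations, and are sections of the flats used in \cite{BES19} (see Section \ref{sec:structure}).
\vspace{1.5mm}

The proof in \cite{BES19} has three stages.
First, a double cover of the group of proper rigid motions is built inside a variant of a Clifford algebra, and is used to obtain $\binom d2$-flats in $\RR^{\binom{d+1}{2}}$.
Next, the intersections of these flats are analyzed, and the configuration is cut by a generic $(2d-1)$-flat.
Finally, the points of high richness are handled by the Solymosi--Tao bound.

Shortcuts for the first and last stages are known.
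The equations of the $\binom d2$-flats are derived in \cite[Theorem 6.1]{BES19}.
In \cite[Section 2]{OpenAI26} these equations, written with a skew-symmetric matrix, are taken as the definition, so no Clifford algebra is needed.
For $d=3$, Tidor, Yu, and Zakharov \cite{TYZ26} use Beck's theorem to restrict attention to intersections of bounded richness, and in \cite{OpenAI26} pairs of points on rich lines are discarded by means of the Szemer\'edi--Trotter theorem.
Both papers work with the $\binom d2$-flats, without passing to a section.
In the plane, Rudnev and Selig \cite{RS16} showed earlier that the group of motions can be bypassed.

Our proof uses neither the space of dimension $\binom{d+1}{2}$ nor an incidence theorem.
The idea is to fix a vector $e$ and to allow only rotations in planes that contain $e$.
Together with the translations, these rotations give a family of motions of dimension exactly $2d-1$.
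Intersecting two flats then amounts to solving one linear equation in a vector unknown.
When $e$ is generic and $d\ge3$, three flats meet only if they come from collinear points.
Since a line contains at most $D+1$ of the points, there are no points of high richness to handle.
We borrow the double counting from \cite{ES11,GK15}, the skew-symmetric form of the equations from \cite{BES19,OpenAI26}, and the use of a rotated second copy of the point set from \cite{OpenAI26}.
The link between multiple intersections and collinearity also appears, for 3-flats in $\RR^6$, in the isotropic lines of \cite{TYZ26}.

In Section \ref{sec:flats} we define the flats and study their intersections.
In Section \ref{sec:proof} we deduce Theorem \ref{th:main}.
These two sections rely on no outside results.
Section \ref{sec:structure}, which is not part of the proof, relates the flats to rigid motions and shows that for $d\ge 3$ it is enough to bound $m_2$.

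\section{The flats $F_{ap}$} \label{sec:flats}

Let $d\ge 2$, and let $\pts\subset\RR^d$ be a set of $n\ge 2$ points with $D$ distinct distances.

\parag{A rotated copy.}
Let $\pts'$ be a rotated copy of $\pts$ such that the difference sets $\pts-\pts$ and $\pts'-\pts'$ have only the zero vector in common.
A uniformly random rotation has this property with probability one.
Indeed, it sends each nonzero vector of $\pts-\pts$ to a uniformly random point of a sphere, and this point almost surely misses the finite set $\pts-\pts$.

We define the \emph{difference} of two distinct pairs $(a,p),(b,q)\in\pts\times\pts'$ to be $(u,v)$, where
\[ u=(a-b)+(p-q) \qquad \text{ and } \qquad v=(a-b)-(p-q). \]
By the choice of $\pts'$, both $u$ and $v$ are nonzero. Moreover,
\begin{equation} \label{eq:dot}
u\cdot v=|ab|^2-|pq|^2 .
\end{equation}

\parag{A generic direction.}
With any two differences $(u_1,v_1)$ and $(u_2,v_2)$ we associate the linear map $M:\RR^d\to\RR^d$ given by
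\begin{equation} \label{eq:M}
M(w)=(u_2\cdot w)\,v_1-(u_1\cdot w)\,v_2 .
\end{equation}
Its rank is at most two. So if $M\neq 0$ and $d\ge 3$, then its kernel and its image are proper subspaces of $\RR^d$.
Finitely many proper subspaces do not cover $\RR^d$, so we may fix a unit vector $e$ such that:
\begin{enumerate}[label=(G\arabic*),topsep=3pt,itemsep=0pt,leftmargin=*]
\item For every difference $(u,v)$, we have $u\cdot e\neq 0$.
\item If $d\ge 3$, then $e$ lies in neither the kernel nor the image of any nonzero map of the form \eqref{eq:M}.
\end{enumerate}

\parag{The flats.}
For $x\in e^\perp$ and $w\in\RR^d$, set
\[ S_x(w)=(w\cdot x)\,e-(w\cdot e)\,x . \]
This expression is linear in $x$ and in $w$.
We identify $\RR^{2d-1}$ with $e^\perp\times\RR^d$. For $(a,p)\in\pts\times\pts'$ we define
\begin{equation} \label{eq:Fap}
F_{ap}=\left\{(x,y)\in e^\perp\times\RR^d :\ y=a-p-S_x(a+p)\right\}.
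\end{equation}
This is the graph of an affine function on $e^\perp$, so it is a $(d-1)$-flat.
Let $(u,v)$ be the difference of $(a,p)$ and $(b,q)$.
Subtracting the equations of the two flats shows that a point $(x,y)\in F_{ap}$ lies on $F_{bq}$ if and only if
\begin{equation} \label{eq:meet}
S_x(u)=v .
\end{equation}

\begin{lemma} \label{le:two}
Let $(a,p),(b,q)\in\pts\times\pts'$ be distinct. \\
(a) If $|ab|=|pq|$, then $F_{ap}$ and $F_{bq}$ have exactly one point in common. \\
(b) If $|ab|\neq|pq|$, then $F_{ap}$ and $F_{bq}$ are disjoint, and no hyperplane contains both.
\end{lemma}
\begin{proof}
Let $(u,v)$ be the difference of the two pairs, and consider the linear map $x\mapsto S_x(u)$ on $e^\perp$.
Its image lies in $u^\perp$, since $S_x(u)\cdot u=(u\cdot x)(u\cdot e)-(u\cdot e)(u\cdot x)=0$.
It is injective by (G1), since the component of $S_x(u)$ orthogonal to $e$ is $-(u\cdot e)x$.
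Comparing dimensions, it is a bijection from $e^\perp$ to $u^\perp$.
Thus \eqref{eq:meet} has one solution when $u\cdot v=0$, and no solution otherwise.
By \eqref{eq:dot}, this proves (a) and the first claim of (b).

If a vector $(x,y)$ is parallel to both flats, then $y=-S_x(a+p)=-S_x(b+q)$. This gives $S_x(u)=0$, so $x=0$ and $y=0$.
Hence the directions of the two flats together span a space of dimension $2d-2$.
If a hyperplane contained both flats, then their directions would span the direction of the hyperplane, and the flats would intersect.
\end{proof}

In particular, for $p\neq q$ the flats $F_{ap}$ and $F_{aq}$ are disjoint and do not lie in a common hyperplane.

\begin{lemma} \label{le:three}
Let $d\ge 3$. If three distinct flats $F_{ap},F_{b_1q_1},F_{b_2q_2}$ have a common point, then $a,b_1,b_2$ are collinear.
\end{lemma}
\begin{proof}
Let $(x,y)$ be the common point, let $(u_j,v_j)$ be the difference of $(a,p)$ and $(b_j,q_j)$, and let $M$ be as in \eqref{eq:M}.
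By \eqref{eq:meet}, we have $v_j=(u_j\cdot x)e-(u_j\cdot e)x$ for $j=1,2$.
When we substitute this into $M(e)=(u_2\cdot e)v_1-(u_1\cdot e)v_2$, the multiples of $x$ cancel.
So $M(e)$ is a multiple of $e$, which puts $e$ in the kernel or in the image of $M$.
By (G2), we have $M=0$.

Set $\lambda=(u_2\cdot e)/(u_1\cdot e)$.
From $M(e)=0$ we get $v_2=\lambda v_1$.
Then $0=M(w)=((u_2-\lambda u_1)\cdot w)\,v_1$ for every $w$, and $v_1\neq 0$, so $u_2=\lambda u_1$.
Since $a-b_j=(u_j+v_j)/2$, we conclude that $a-b_2=\lambda(a-b_1)$.
\end{proof}

\section{Distinct distances in $\RR^d$} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $\flats=\{F_{ap} :\ (a,p)\in\pts\times\pts'\}$.
By Lemma \ref{le:two}, flats with different indices share at most one point, so $\flats$ consists of $N=n^2$ distinct flats.
For each $a\in\pts$, at most one flat $F_{ap}$ passes through a given point, and at most one lies in a given hyperplane.
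Hence every point and every hyperplane is incident to at most $n=\sqrt N$ flats, and $\flats$ satisfies the three restrictions.

We next count the set
\[ Q=\left\{(a,b,p,q)\in\pts^2\times(\pts')^2 :\ |ab|=|pq|>0\right\} \]
in two ways.
Let $n_j$ be the number of ordered pairs of points of $\pts$ that realize the $j$'th distance. The set $\pts'$ has the same number of such pairs.
Since $n_1+\cdots+n_D=n(n-1)$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:lower}
|Q|=\sum_{j=1}^D n_j^2\ge\frac{n^2(n-1)^2}{D}.
\end{equation}
By Lemma \ref{le:two}, $|Q|$ is also the number of ordered pairs of distinct flats of $\flats$ that intersect, and each such pair meets in a single point.
A point that lies on exactly $r$ flats accounts for $r(r-1)=\sum_{k=2}^r 2(k-1)$ pairs. Therefore
\begin{equation} \label{eq:upper}
|Q|=\sum_{k\ge 2}2(k-1)\,m_k .
\end{equation}

If $D+1>n^{2/d}$ then $D>n^{2/d}/2$, which is the first alternative in \eqref{eq:main}.
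Assume then that $D+1\le n^{2/d}=N^{1/d}$.
We claim that no point lies on more than $N^{1/d}$ flats.
For $d=2$ this was shown above.
For $d\ge 3$, suppose that $k\ge2$ distinct flats $F_{a_1p_1},\ldots,F_{a_kp_k}$ have a common point.
The points $a_1,\ldots,a_k$ are distinct by Lemma \ref{le:two}, and collinear by Lemma \ref{le:three}.
The first of them along the line is at $k-1$ different distances from the others, so $k\le D+1\le N^{1/d}$.
This proves the claim.
The terms of \eqref{eq:upper} with $k>N^{1/d}$ thus vanish, and \eqref{eq:lower} gives the second alternative in \eqref{eq:main}.

Finally, suppose that $m_k=O\left(N^{\alpha+(2d-1)/d}/k^{2+\eps}\right)$ for $2\le k\le N^{1/d}$, with $\alpha\ge 0$ and $\eps>0$.
Since $\sum_k k^{-1-\eps}$ converges, the sum in \eqref{eq:main} is $O(n^{4-2/d+2\alpha})$.
Either alternative then yields $D=\Omega(n^{2/d-2\alpha})$.
This is Remark (ii), and the case $\alpha=0$ completes the proof.
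\end{proof}

\section{The structure of the flats $F_{ap}$} \label{sec:structure}

\parag{Rigid motions.}
The matrix of $S_x$ is $ex^T-xe^T$, which is skew-symmetric. So $I+S_x$ is invertible, and the equation in \eqref{eq:Fap} can be rewritten as
\[ p=(I+S_x)^{-1}(I-S_x)\,a-(I+S_x)^{-1}y . \]
The Cayley transform $(I+S_x)^{-1}(I-S_x)$ is a rotation in the plane spanned by $e$ and $x$ (or the identity, when $x=0$).
Each point $(x,y)$ therefore represents a rigid motion, and $F_{ap}$ consists of those points whose motion takes $a$ to $p$.

By \cite[Theorem 6.1]{BES19}, the $\binom d2$-flat that Bardwell-Evans and Sheffer assign to $a$ and $p$ is
\[ L_{ap}=\left\{(X,t) :\ X^T=-X,\ \ t\in\RR^d,\ \ a-p=X(a+p)+2t\right\}. \]
After setting $y=2t$, the flat $F_{ap}$ is the intersection of $L_{ap}$ with the $(2d-1)$-dimensional subspace $\{(S_x,t) :\ x\in e^\perp,\ t\in\RR^d\}$.
This explicit subspace takes the place of their generic section.
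We do not revisit the further restrictions that are derived in \cite[Section 7]{BES19} for a generic section when $d=3$.

\parag{Counting only 2-rich points.}
The observation that Beck's theorem reduces the problem to 2-rich intersections is due, for $d=3$, to Tidor, Yu, and Zakharov \cite{TYZ26}.
Lemma \ref{le:three} gives a quick version of it in every dimension $d\ge3$.
Beck's theorem \cite{Beck83} states that, for an absolute constant $c>0$, every set of $n\ge 2$ points in the plane either has at least $cn$ points on a line or spans at least $cn^2$ lines.
By a generic projection to the plane, the same holds in $\RR^d$.

\begin{corollary}
For $d\ge 3$, the set $\flats$ satisfies $D=\Omega\left(\min\{n,\,n^4/m_2\}\right)$.
In particular, the single bound $m_2=O\left(N^{(2d-1)/d}\right)$ implies $D=\Omega(n^{2/d})$.
\end{corollary}
\begin{proof}
Suppose that $\pts$ spans $L$ lines.
On each of them, mark one ordered pair of distinct points of $\pts$, and mark the corresponding pair of $\pts'$.
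As in \eqref{eq:lower}, at least $L^2/D$ quadruples $(a,b,p,q)\in Q$ have both $(a,b)$ and $(p,q)$ marked.
Each gives a 2-rich point $F_{ap}\cap F_{bq}$, and this point determines the quadruple.
Indeed, by Lemma \ref{le:three} the first indices of the flats through the point span a single line, whose marked pair is $(a,b)$.
Then $p$ and $q$ are determined, since different flats with the same first index are disjoint.
Hence $m_2\ge L^2/D$.

If a line contains at least $cn$ points of $\pts$, then $D=\Omega(n)$. Otherwise $L\ge cn^2$, so $D\ge c^2n^4/m_2$.
\end{proof}

\end{document}
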